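\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\newcommand{\rr}[1]{\mathbf R^{#1}}
\newcommand{\eabs}[1]{\langle #1\rangle}
\newcommand{\fy}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\op}{\operatorname{Op}}
\newcommand{\SG}{\operatorname{SG}}
\newcommand{\WF}{\operatorname{WF}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathscr S}
\newcommand{\cF}{\mathscr F}
\newcommand{\cN}{\mathscr N}
\newcommand{\cP}{\mathscr P}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Global wave-front sets and Fourier integral operators]
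{A direct proof of the propagation of global wave-front sets
under Fourier integral operators of $\SG$ type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Wave-front set, Fourier integral operator, SG symbol, micro-local}
\subjclass[2020]{35A18, 35S30}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Coriasco,
Johansson and Toft on the transport of global wave-front sets by $\SG$
Fourier integral operators. One integration by parts formula replaces
the composition calculus and Egorov's theorem. No invariance of the
weight is needed, and in the non-elliptic case the phase need not be
close to $x\cdot\xi$. We make explicit two hypotheses which are missing
from the original statement, and show by examples that it fails without
either of them.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

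In \cite{CJT2}, Coriasco, Johansson and Toft attach to a tempered
distribution $f$ and a suitable space $\cB$ three sets
$\WF^m_{\cB}(f)$, $m=1,2,3$. These record the failure of $f$ to lie in
$\cB$ at large frequencies, at large distances, and in both regimes at
once. The space $\cB$ may be, for instance, the Schwartz space $\cS$, a
weighted Sobolev space or a modulation space.

In \cite{CJT} the same authors study how these sets are moved by
\begin{equation}\label{eq:fio}
(\op_\fy(a)f)(x)=(2\pi)^{-d/2}\int e^{i\fy(x,\xi)}a(x,\xi)
\widehat f(\xi)\,d\xi
\end{equation}
and by its formal adjoint, the Fourier integral operators (FIOs) of
type I and type II. The phase $\fy$ need not be homogeneous, and the
amplitude $a$ lies in a class $\SG^{(\omega)}_{r,\rho}$ with a general
weight $\omega$. Let $\phi$ be the canonical transformation of $\fy$,
and let $\op_\fy(a)$ map $\cB$ into $\cC$. Their main result,
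\cite[Theorem 5.14]{CJT}, is the identity
\begin{equation}\label{eq:introeq}
\WF^m_{\cC}(\op_\fy(a)f)=\phi(\WF^m_{\cB}(f))
\end{equation}
for elliptic $a$, under an admissibility condition on $\fy$ and an
invariance condition on $\omega$. For general $a$, they show in
\cite[Theorem 5.17]{CJT} that the left side lies in the conic hull of
the right side, if $r,\rho\ge1/2$ and $\fy$ is close to $x\cdot\xi$.
Both results have counterparts for type II.

The proof of \eqref{eq:introeq} in \cite{CJT} conjugates a cutoff by
$\op_\fy(a)$. It rests on the calculus of \cite{CoTo}, which consists of
six composition theorems, results on the invariance of weights and
symbols, the construction of parametrices and Egorov's theorem. That
calculus extends the one of Coriasco \cite{Cor}; see \cite{Cor,CoMa} for
earlier wave-front results. It is also the tool in the recent treatment
of changes of variables in \cite[Proposition 3.2]{MV}.

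In this paper we prove all these propagation results, in Theorem
\ref{thm:main}, without a composition calculus for either Fourier
integral or pseudo-differential operators. We use instead the formula
\begin{equation}\label{eq:introibp}
\int e^{i\Psi}\,V\cdot\Psi'_x\,dx=i\int e^{i\Psi}\dv_xV\,dx.
\end{equation}
Where $\Psi'_x$ is large, it shows that compositions with separated
supports are smoothing. This gives the inclusion $\subseteq$ in
\eqref{eq:introeq}. For the other inclusion we write the kernel of a
cutoff operator, on the Fourier side, as an integral with phase
$\fy(x,\eta)-\fy(x,\xi)$, and divide its amplitude by $a(x,\eta)$. By
\eqref{eq:introibp} the remainder has lower order, so the division can
be repeated, and it yields a local inverse of $\op_\fy(a)$. Neither $a$
nor $\omega$ ever undergoes a change of variables. This is why no
invariance of $\omega$ is needed, and why small $r$ and $\rho$ cost
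nothing, whereas the parametrix and Egorov theorems in
\cite[Section 3]{CJT} are stated for $r=\rho=1$.

Read literally, \cite[Theorem 5.14]{CJT} is false, for two reasons.
First, its hypotheses allow $\cC$ to be enlarged at will. Its proof
tacitly uses that a parametrix maps $\cC$ back into $\cB$. We assume
only a consequence of this, namely that $\op_\fy(a)u\in\cC$ implies
$u\in\cB$, which is necessary if \eqref{eq:introeq} is to hold for
$m=1,2,3$. Secondly, one needs $\rho>0$ for $m=1,3$ and $r>0$ for
$m=2,3$, as is assumed for pseudo-differential operators in
\cite[Proposition 5.9]{CJT}. We add no other hypothesis.

The ingredients have well-known origins. The compactified phase space is
that of Cordes \cite{Co} and Melrose \cite{Me}. Coriasco and Schulz
\cite{CoSch} combine it with integration by parts to bound the
wave-front sets of oscillatory integrals with respect to $\cS$, which is
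close to our proof of $\subseteq$. The substitution in Proposition
\ref{prop:div} is Kuranishi's, and is also used in \cite{Cor}. Lowering
the order of an amplitude which vanishes on the critical set is a device
from H\"ormander \cite{Ho}. The plan of starting from a reproducing
formula and correcting its amplitude by divergence terms follows the
construction of Bergman kernels by Berman, Berndtsson and Sj\"ostrand
\cite{BBS}.

Section \ref{sec:prel} contains the definitions, and Section
\ref{sec:comp} the two applications of \eqref{eq:introibp}. In Section
\ref{sec:prop} we prove the theorem and give the counterexamples.

\section{Preliminaries}\label{sec:prel}

We write $\eabs x=(1+|x|^2)^{1/2}$, and $\cF f=\widehat f$ for the
unitary Fourier transform. The signs $\lesssim$ and $\asymp$ denote
one-sided and two-sided bounds up to positive constants. For operators,
$A\equiv B$ means that $A-B$ has kernel in $\cS(\rr{2d})$, and hence
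maps $\cS'$ into $\cS$. This relation is preserved by taking adjoints.

\subsection{Weight functions and $\SG$ symbol classes}

Throughout, $r,\rho\in[0,1]$. For a positive function $\omega$ on
$\rr{2d}$, the class $\SG^{(\omega)}_{r,\rho}$ consists of the smooth
functions with
\[
|\partial_x^\alpha\partial_\xi^\beta a(x,\xi)|\lesssim
\omega(x,\xi)\eabs x^{-r|\alpha|}\eabs\xi^{-\rho|\beta|}
\quad\text{for all }\alpha,\beta.
\]
It is denoted by $\SG^{s,\sigma}_{r,\rho}$ when
$\omega=\eabs x^s\eabs\xi^\sigma$. We write $\omega\in\cP_{r,\rho}$ if
$\omega\in\SG^{(\omega)}_{r,\rho}$ and
$\omega(z+z')\lesssim\omega(z)\eabs{z'}^M$ for some $M$. Then $\omega$
and $1/\omega$ are polynomially bounded, and integration of
$\nabla_\xi\log\omega$ gives
\begin{equation}\label{eq:slow}
\omega(x,\eta)\asymp\omega(x,\xi)\quad\text{when}\quad
|\eta-\xi|\le\tfrac12\eabs\xi^\rho.
\end{equation}
An \emph{amplitude} is an element of $\SG^{M,M}_{r,\rho}$ for some $M$.

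We call a subset of $\rr{2d}$ \emph{tame} if $x$ is bounded on it in
case $r=0$, and $\xi$ is bounded on it in case $\rho=0$. When
$r,\rho>0$, every set is tame.

\subsection{Phase functions and Fourier integral operators}

A \emph{regular phase} is a real $\fy\in\SG^{1,1}_{1,1}$ such that
\begin{equation}\label{eq:phase}
\eabs{\fy'_x}\asymp\eabs\xi,\qquad \eabs{\fy'_\xi}\asymp\eabs x,
\qquad|\det\fy''_{x\xi}|\gtrsim1.
\end{equation}
By Hadamard's theorem, a proper local diffeomorphism of $\rr d$ into
itself is a diffeomorphism (see \cite{Go}). This applies to
$\xi\mapsto\fy'_x(x,\xi)$ and $x\mapsto\fy'_\xi(x,\xi)$. Their Jacobian
matrices are uniformly bounded, with uniformly bounded inverses. Hence
\begin{equation}\label{eq:lip}
|\fy'_x(x,\eta)-\fy'_x(x,\xi)|\asymp|\eta-\xi|,
\end{equation}
and the maps
\[
\lambda(x,\xi)=(x,\fy'_x(x,\xi)),\qquad
\mu(x,\xi)=(\fy'_\xi(x,\xi),\xi)
\]
are diffeomorphisms of $\rr{2d}$. The \emph{canonical transformation} of
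$\fy$ is $\phi=\lambda\circ\mu^{-1}$. All three maps preserve $\eabs x$
and $\eabs\xi$ up to constant factors. By the chain rule,
$c\circ\lambda$ and $c\circ\mu$ lie in $\SG^{0,0}_{1,1}$ when $c$ does.

Suppose that $|\partial_x^\alpha\partial_\xi^\beta G|\lesssim
\eabs x^M\eabs\xi^{-N}$ for one $M$ and all $\alpha,\beta,N$. Then
\begin{equation}\label{eq:schwartz}
\int e^{i\fy(\,\cdot\,,\xi)}G(\,\cdot\,,\xi)\,d\xi\in\cS(\rr d),
\end{equation}
and each seminorm is controlled by finitely many of these bounds.
Indeed, the operator
$\eabs{\fy'_\xi}^{-2}(1-i\fy'_\xi\cdot\nabla_\xi)$ fixes $e^{i\fy}$, and
each integration by parts with it gains a factor $\eabs x^{-1}$. The
$x$-derivatives of the integral have the same form.

For an amplitude $a$, define $\op_\fy(a)$ by \eqref{eq:fio}, and write
$\op(a)$ when $\fy=x\cdot\xi$. By \eqref{eq:schwartz} and its analogue
with $x$ and $\xi$ interchanged, $\op_\fy(a)$ and its formal adjoint
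$\op_\fy(a)^*$ are continuous on $\cS$. By duality both extend to
$\cS'$.

\subsection{The compactified phase space}

Embed $\rr d$ in the closed unit ball $\mathbb B$ by
$x\mapsto x/\eabs x$, and so regard $\rr{2d}$ as the interior of
$X=\mathbb B\times\mathbb B$. The boundary of $X$ has the three parts
\[
X_1=\rr d\times\mathbb S^{d-1},\qquad
X_2=\mathbb S^{d-1}\times\rr d,\qquad
X_3=\mathbb S^{d-1}\times\mathbb S^{d-1}.
\]
Two subsets of $\rr{2d}$ are \emph{separated} if their closures in $X$
are disjoint. They then have positive distance in $X$. The triangle
inequality gives
\begin{equation}\label{eq:dist}
\Big|\frac\xi{\eabs\xi}-\frac\zeta{\eabs\zeta}\Big|\le
\frac{2|\xi-\zeta|}{\max(\eabs\xi,\eabs\zeta)}.
\end{equation}

\section{Compositions and local inverses for FIOs of $\SG$ type}
\label{sec:comp}

\subsection{Kernels of compositions}

Let $\fy,\psi$ be regular phases, and put
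\[
w=(\xi,\eta),\qquad \Psi(x,w)=\fy(x,\eta)-\psi(x,\xi).
\]
Let $W\subseteq\rr{2d}$ be open, and let $F\in C^\infty(\rr d\times W)$
satisfy
\begin{equation}\label{eq:F}
|\partial_x^\alpha\partial_w^\beta F|\lesssim
\eabs x^{M-r|\alpha|}\eabs w^M
\end{equation}
for one $M$ and all $\alpha,\beta$. We define
$I_\Psi(F)=\int e^{i\Psi}F\,dx\in\mathscr D'(W)$ by integrating first
against a test function in $w$. By \eqref{eq:schwartz}, this first
integral is a Schwartz function of $x$. Its $x$-derivatives therefore
have integral zero, so
\begin{equation}\label{eq:ibp}
I_\Psi(V\cdot\Psi'_x)=I_\Psi(i\dv_xV)
\end{equation}
whenever the components of $V$ satisfy \eqref{eq:F}. For amplitudes $a$
and $b$, writing out the scalar product $(\op_\fy(a)f,\op_\psi(b)g)$
shows that the kernel of $\cF\op_\psi(b)^*\op_\fy(a)\cF^{-1}$ is
\begin{equation}\label{eq:kernel}
(2\pi)^{-d}I_\Psi\big(\overline{b(x,\xi)}\,a(x,\eta)\big).
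\end{equation}

\begin{rem}\label{rem:sym}
The kernel of $\op_\fy(a)\op_\psi(b)^*$ is
\[
(2\pi)^{-d}\int e^{i(\fy(x,\xi)-\psi(y,\xi))}\,
\overline{b(y,\xi)}\,a(x,\xi)\,d\xi.
\]
This is \eqref{eq:kernel} at $w=(y,x)$, after the two arguments of each
of $\fy,\psi,a,b$ have been interchanged. The interchange preserves
regular phases, and swaps $r$ with $\rho$ and $\lambda$ with $\mu$. Note
also that $\op(c)=\op(1)^*\op(c)=\op(c)\op(1)^*$. Thus, in Propositions
\ref{prop:sep} and \ref{prop:div}, part (2) is part (1) for the
interchanged data, and only (1) needs a proof.
\end{rem}

A distribution is \emph{rapidly decreasing on $W$} if it is smooth there
and all its derivatives are $O(\eabs w^{-N})$ on $W$ for every $N$.

\begin{lemma}\label{lem:nonstat}
Let $F$ satisfy \eqref{eq:F}, and let $\delta>0$. Suppose that on
$\supp F$ we have
\[
|\Psi'_x|\gtrsim\eabs w^\delta,\qquad
|\partial_x^\alpha\Psi'_x|\lesssim\eabs x^{-|\alpha|}|\Psi'_x|
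\quad\text{for all }\alpha,
\]
and that $x$ is bounded there if $r=0$. Then $I_\Psi(F)$ is rapidly
decreasing on $W$.
\end{lemma}

\begin{proof}
For $\beta\ne0$ we have
$\partial_x^\alpha\partial_w^\beta\Psi'_x=O(\eabs x^{-|\alpha|})$, so
the second bound holds for these derivatives too. Apply \eqref{eq:ibp}
with $V=F\Psi'_x/|\Psi'_x|^2$. This improves \eqref{eq:F} by the factor
$\eabs x^{-r}\eabs w^{-\delta}$ and does not enlarge the support. By
iteration, $I_\Psi(F)$ is continuous and $O(\eabs w^{-N})$ for every
$N$. The same applies to all derivatives, since
$\partial_wI_\Psi(F)=I_\Psi(\partial_wF+iF\partial_w\Psi)$.
\end{proof}

\subsection{Compositions with separated supports}

From now on $\fy$ is a regular phase.

\begin{prop}\label{prop:sep}
Let $a$ be an amplitude and $c\in\SG^{0,0}_{1,1}$, at least one of them
with tame support.
\begin{enumerate}
\item If $\lambda(\supp a)$ and $\supp c$ are separated, then
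$\op(c)^*\op_\fy(a)\equiv0$.
\item If $\mu(\supp a)$ and $\supp c$ are separated, then
$\op_\fy(a)\op(c)^*\equiv0$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $\psi=x\cdot\xi$ and $b=c$ in \eqref{eq:kernel}. On the support of
the integrand, the distance in $X$ between $(x,\xi)$ and
$(x,\fy'_x(x,\eta))$ is bounded below. By \eqref{eq:dist} and
\eqref{eq:phase},
\[
|\Psi'_x|=|\fy'_x(x,\eta)-\xi|\gtrsim\eabs w.
\]
Since $|\partial_x^\alpha\Psi'_x|\lesssim\eabs x^{-|\alpha|}\eabs w$,
Lemma \ref{lem:nonstat} applies with $W=\rr{2d}$.
\end{proof}

\subsection{Elliptic FIOs and local inverses}

\begin{prop}\label{prop:div}
Let $\omega\in\cP_{r,\rho}$ and $a\in\SG^{(\omega)}_{r,\rho}$, and let
$c\in\SG^{0,0}_{1,1}$ have tame support.
\begin{enumerate}
\item If $|a|\gtrsim\omega$ on $\mu^{-1}(\supp c)$, then
$\op_\fy(b)^*\op_\fy(a)\equiv\op(c)$ for some
$b\in\SG^{(1/\omega)}_{r,\rho}$.
\item If $|a|\gtrsim\omega$ on $\lambda^{-1}(\supp c)$, then
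$\op_\fy(a)\op_\fy(b)^*\equiv\op(c)$ for some
$b\in\SG^{(1/\omega)}_{r,\rho}$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $Z=\mu^{-1}(\supp c)$, which is tame, and
\begin{gather*}
\Phi=\fy(x,\eta)-\fy(x,\xi),\qquad \Phi_0=x\cdot(\eta-\xi),\\
[b](x,w)=b(x,\xi)a(x,\eta).
\end{gather*}
By \eqref{eq:kernel}, with $\overline b$ in place of $b$, it suffices to
find $b\in\SG^{(1/\omega)}_{r,\rho}$, supported in $Z$, such that
\begin{equation}\label{eq:goal}
I_{\Phi_0}(c(x,\eta))-I_\Phi([b])
\end{equation}
is rapidly decreasing on each of the sets
\[
W=\{|\eta-\xi|>\ep\eabs\xi^\rho\},\qquad
U=\{|\eta-\xi|<2\ep\eabs\xi^\rho\}.
\]
The constant $\ep\in(0,1/4]$ is fixed in Step 2.

\smallskip

\emph{Step 1: away from the diagonal.} Both terms in \eqref{eq:goal} are
rapidly decreasing on $W$, for every such $b$. In fact, \eqref{eq:lip}
and the mean value theorem give
\[
|\Phi'_x|\asymp|\eta-\xi|,\qquad
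|\partial_x^\alpha\Phi'_x|\lesssim\eabs x^{-|\alpha|}|\eta-\xi|,
\]
and likewise for $\Phi_0$. On $W$ we have
$|\eta-\xi|\gtrsim\eabs w^\rho$. If $\rho=0$, then $\xi$ or $\eta$ is
bounded on the support of each integrand, and so
$|\eta-\xi|\gtrsim\eabs w$ there. Hence Lemma \ref{lem:nonstat} applies.

\smallskip

\emph{Step 2: an exact formula on $U$.} We have $\Phi=Y\cdot(\eta-\xi)$,
where
\[
Y(x,w)=\int_0^1\fy'_\xi(x,\xi+t(\eta-\xi))\,dt.
\]
For $w\in U$ we have $\eabs{\xi+t(\eta-\xi)}\asymp\eabs\xi$, and
therefore
\begin{gather*}
|\partial_x^\alpha\partial_w^\beta Y|\lesssim
\eabs x^{1-|\alpha|}\eabs\xi^{-|\beta|},\\
|Y-\fy'_\xi(x,\xi)|\lesssim\ep\eabs x,\qquad
|Y'_x-\fy''_{\xi x}(x,\xi)|\lesssim\ep,
\end{gather*}
uniformly in $\ep$. Fix $\ep$ so small that $\eabs Y\asymp\eabs x$ and
$|\det Y'_x|\gtrsim1$. By Hadamard's theorem $x\mapsto Y(x,w)$ is a
diffeomorphism, and substituting it gives
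\begin{equation}\label{eq:exact}
I_{\Phi_0}(c(x,\eta))=I_\Phi(F_0)\ \text{ on }U,\qquad
F_0=c(Y,\eta)\,|\det Y'_x|.
\end{equation}
If $x$ is bounded on $\supp c$, this is an ordinary change of variables.
In general, apply it to $\chi(tx)c(x,\eta)$, where
$\chi\in C_0^\infty(\rr d)$ equals $1$ near $0$, and let $t\to0$. These
symbols are bounded in $\SG^{0,0}_{1,1}$, so \eqref{eq:schwartz} gives
dominated convergence on both sides.

\smallskip

\emph{Step 3: division by $a$.} Let $K$ be the closure of the projection
of $\supp F_0$ to the variables $(x,\xi)$. It contains $Z$, and it is
tame because $\eabs Y\asymp\eabs x$ and $\eabs\eta\asymp\eabs\xi$. Hence,
for some $\delta>0$,
\begin{equation}\label{eq:h}
h(x,\xi):=\eabs x^{-r}\eabs\xi^{-\rho}\lesssim
(\eabs x\eabs\xi)^{-\delta}\quad\text{on }K.
\end{equation}
Let $S_k$ be the space of $F\in C^\infty(\rr d\times U)$ which vanish
for $(x,\xi)\notin K$ and satisfy
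\begin{equation}\label{eq:Sk}
|\partial_x^\alpha\partial_w^\beta F|\lesssim
h^k\eabs x^{-r|\alpha|}\eabs\xi^{-\rho|\beta|}
\quad\text{for all }\alpha,\beta.
\end{equation}
By the bounds on $Y$, we have $F_0\in S_0$, and the entries of
$(Y'_x)^{-1}$ satisfy \eqref{eq:Sk} with $k=0$. By \eqref{eq:slow},
$[b]\in S_k$ whenever $b\in\SG^{(h^k/\omega)}_{r,\rho}$ is supported in
$Z$.

Suppose that $F_k\in S_k$ vanishes near each point $(x,\xi,\xi)$ with
$(x,\xi)\notin Z$. This holds for $k=0$, since $(Y,\eta)=\mu(x,\xi)$
when $\eta=\xi$. Define
\[
b_k(x,\xi)=\frac{F_k(x,\xi,\xi)}{a(x,\xi)}\ \text{ on }Z,\qquad
b_k=0\ \text{ elsewhere}.
\]
As $|a|\gtrsim\omega$ on $Z$, the quotient rule gives
$b_k\in\SG^{(h^k/\omega)}_{r,\rho}$. The remainder $R=F_k-[b_k]$ lies in
$S_k$ and vanishes for $\eta=\xi$. Since
$\Phi'_x=(Y'_x)^{\mathsf T}(\eta-\xi)$, Taylor's formula gives
\[
R=V\cdot\Phi'_x,\qquad
V=(Y'_x)^{-1}\int_0^1R'_\eta(x,\xi,\xi+t(\eta-\xi))\,dt.
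\]
Put $F_{k+1}=i\dv_xV$. We have differentiated once in $\eta$ and once in
$x$, which gains the factor $h$. Thus $F_{k+1}\in S_{k+1}$. It again
vanishes near $(x,\xi,\xi)$ when $(x,\xi)\notin Z$, because $R$ does. The
construction therefore continues, and by \eqref{eq:ibp},
\begin{equation}\label{eq:rec}
I_\Phi(F_k)=I_\Phi([b_k])+I_\Phi(F_{k+1}),\qquad k\ge0.
\end{equation}

\smallskip

\emph{Step 4: summation.} The functions $\chi(tx)\chi(t\xi)$,
$0<t\le1$, are bounded in $\SG^{0,0}_{1,1}$, and $h\to0$ at infinity on
$K$. So we may choose $t_j\to0$ such that, for $j\ge1$, the first $j$
seminorms in $\SG^{(h^{j-1}/\omega)}_{r,\rho}$ of the $j$-th term of
\[
b=\sum_{j\ge0}\big(1-\chi(t_jx)\chi(t_j\xi)\big)b_j
\]
are at most $2^{-j}$. Then $\supp b\subseteq Z$, and
$b-\sum_{j<k}b_j\in\SG^{(h^k/\omega)}_{r,\rho}$ for every $k\ge0$. By
\eqref{eq:exact} and \eqref{eq:rec}, the difference \eqref{eq:goal}
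equals $I_\Phi(G_k)$ on $U$, where
\[
G_k=F_k-\Big[b-\sum_{j<k}b_j\Big]\in S_k.
\]
By \eqref{eq:h}, $|\partial_w^\beta(e^{i\Phi}G_k)|\lesssim
\eabs x^{|\beta|}(\eabs x\eabs w)^{-k\delta}$. Since $k$ is arbitrary,
\eqref{eq:goal} is rapidly decreasing on $U$.
\end{proof}

\section{Propagation results for global wave-front sets}\label{sec:prop}

In the first two subsections we fix $m\in\{1,2,3\}$ and assume that
\begin{equation}\label{eq:range}
\rho>0\ \text{ if }m\in\{1,3\},\qquad r>0\ \text{ if }m\in\{2,3\}.
\end{equation}

\subsection{Global wave-front sets}

Let
\[
\Omega_1=\{\xi\ne0\},\qquad\Omega_2=\{x\ne0\},\qquad
\Omega_3=\Omega_1\cap\Omega_2,
\]
as subsets of $\rr{2d}$. Let $\pi_m\colon\Omega_m\to X_m$ replace each
variable which is required to be non-zero by its direction.

A \emph{cutoff at} $p=(p_1,p_2)\in X_m$ is a product $c_1(x)c_2(\xi)$,
where $c_j$ is smooth, $0\le c_j\le1$, and $c_j=1$ near $p_j$ in the
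topology of $\mathbb B$. If $p_j\in\rr d$, then $c_j$ is to have compact
support. Otherwise it is to vanish near $0$ and be homogeneous of degree
zero outside a compact set. Cutoffs lie in $\SG^{0,0}_{1,1}$, and their
supports are tame by \eqref{eq:range}. Every neighbourhood of $p$
contains the support of a cutoff at $p$. We write $c'\prec c$ if
$\supp c'$ and $\supp(1-c)$ are separated.

We call a vector space $\cB$ \emph{admissible} if
$\cS\subseteq\cB\subseteq\cS'$ and $\op(c)\cB\subseteq\cB$ for all
$c\in\SG^{0,0}_{1,1}$. This includes $\cS$ and all the $\SG$-admissible
spaces of \cite{CJT}. If $c$ is a cutoff, then $\op(c)^*=c_2(D)c_1(x)$
also preserves $\cB$.

\begin{defn}[\cite{CJT2,CJT}]
A distribution $u\in\cS'$ is \emph{$\cB$-regular} at $p\in X_m$ if
$\op(c)u\in\cB$ for some cutoff $c$ at $p$. The set $\WF^m_{\cB}(u)$
consists of the $z\in\Omega_m$ such that $u$ is not $\cB$-regular at
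$\pi_m(z)$.
\end{defn}

Let $\cN_p$ be the set of distributions which are $\cS$-regular at $p$.

\begin{lemma}\label{lem:reg}
Let $\cB$ be admissible, $p\in X_m$ and $u\in\cS'$.
\begin{enumerate}
\item If $\op(c)u$ or $\op(c)^*u$ lies in $\cB$ for one cutoff $c$ at
$p$, then both lie in $\cB$ for all cutoffs at $p$ supported close
enough to $p$. In particular, $\cN_p$ is a vector space.
\item For each cutoff $c$ at $p$, both $u-\op(c)u$ and $u-\op(c)^*u$ lie
in $\cN_p$.
\item $u$ is $\cB$-regular at $p$ if and only if $u\in\cB+\cN_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
For cutoffs $c'\prec c$, Proposition \ref{prop:sep} with the phase
$x\cdot\xi$ gives
\[
\op(c')^*\equiv\op(c')^*\op(c),\qquad \op(c')\equiv\op(c')\op(c)^*.
\]
Using these relations one after the other, we get (1). They also give
(2), in view of (1) for $\cS$. By (2), a distribution which is
$\cB$-regular at $p$ lies in $\cB+\cN_p$. Conversely, by (1) such
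distributions form a vector space, and it contains $\cB$ and $\cN_p$.
\end{proof}

\subsection{Action of FIOs of $\SG$ type on global wave-front sets}

In the limits below, $z$ ranges over $\rr{2d}$ and convergence is in
$X$. Truncated conic neighbourhoods of $z_0\in\Omega_m$ are the traces
on $\rr{2d}$ of a basis of neighbourhoods of $\pi_m(z_0)$. Thus
\cite[Definition 5.10]{CJT} reads as follows.

\begin{defn}
The phase $\fy$ is \emph{$m$-admissible} if, whenever $z_0$ and
$\phi(z_0)$ lie in $\Omega_m$, we have $\phi(z)\to\pi_m(\phi(z_0))$ as
$z\to\pi_m(z_0)$.
\end{defn}

We need the same property for $\phi^{-1}$. It is stated without proof in
\cite[Remark 5.11]{CJT}, so we verify it.

\begin{lemma}\label{lem:adm}
Let $\fy$ be $m$-admissible. Then $\phi(\Omega_m)=\Omega_m$. For
$z_0\in\Omega_m$, the points $p=\pi_m(z_0)$ and $p'=\pi_m(\phi(z_0))$
satisfy
\begin{equation}\label{eq:corr}
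z\to p\quad\Longleftrightarrow\quad\phi(z)\to p'.
\end{equation}
\end{lemma}

\begin{proof}
Since $\phi$ preserves the sizes of both variables, each fibre of
$\pi_m$ has a point which is mapped into $\Omega_m$. So $\phi$ has a
limit $\phi_\infty(p)\in X_m$ at every $p\in X_m$. Being such a limit,
$\phi_\infty$ is continuous, and
\[
\pi_m\circ\phi=\phi_\infty\circ\pi_m\quad\text{on }
\Omega_m\cap\phi^{-1}(\Omega_m).
\]
It follows that $\pi_m$ has a limit at every point of $\phi(\Omega_m)$.
It has none at the points of $\Sigma=\rr{2d}\setminus\Omega_m$, so
$\phi^{-1}(\Sigma)\subseteq\Sigma$.

The set $\Sigma$ consists of one or both of the planes $\{x=0\}$ and
$\{\xi=0\}$. The preimage of such a plane is a closed connected
$d$-dimensional submanifold contained in $\Sigma$. Away from the origin
its tangent space is one of the planes, and by continuity it is always
the same one. So the preimage is that whole plane. Distinct planes have
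distinct preimages, whence $\phi(\Omega_m)=\Omega_m$.

The fibres of $\pi_m$ are closed connected submanifolds of $\Omega_m$ of
equal dimension. As $\phi$ maps each of them into a fibre, it maps it
onto that fibre, and so $\phi_\infty$ is injective. If
$\phi(z_n)\to p'$, then every cluster point of $(z_n)$ lies in $X_m$, by
preservation of sizes, and is sent to $p'$ by $\phi_\infty$. Hence
$z_n\to p$. The other implication is the definition.
\end{proof}

\begin{lemma}\label{lem:micro}
Let $p,p'\in X_m$ satisfy \eqref{eq:corr}, and let $a$ be an amplitude.
Then $\op_\fy(a)\cN_p\subseteq\cN_{p'}$ and
$\op_\fy(a)^*\cN_{p'}\subseteq\cN_p$.
\end{lemma}

\begin{proof}
Let $u\in\cN_p$. Choose cutoffs $\theta\prec c$ at $p$ with
$\op(c)^*u\in\cS$, and put $a_1=(\theta\circ\mu)a$, $a_2=a-a_1$. By
\eqref{eq:corr}, $p'$ is not in the closure of
$\lambda(\supp a_2)\subseteq\phi(\supp(1-\theta))$. So Proposition
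\ref{prop:sep} gives, for a suitable cutoff $q$ at $p'$,
\[
\op_\fy(a_1)\equiv\op_\fy(a_1)\op(c)^*,\qquad
\op(q)^*\op_\fy(a_2)\equiv0.
\]
Hence $\op(q)^*\op_\fy(a)u\in\cS$, that is, $\op_\fy(a)u\in\cN_{p'}$.

If $u\in\cN_{p'}$, choose instead cutoffs $\theta\prec q$ at $p'$ with
$\op(q)u\in\cS$, and put $a_1=(\theta\circ\lambda)a$, $a_2=a-a_1$. Now
$p$ is not in the closure of $\mu(\supp a_2)$. Taking adjoints in
Proposition \ref{prop:sep}, we get, for a suitable cutoff $c$ at $p$,
\[
\op_\fy(a_1)^*\equiv\op_\fy(a_1)^*\op(q),\qquad
\op(c)\op_\fy(a_2)^*\equiv0.
\]
Hence $\op(c)\op_\fy(a)^*u\in\cS$.
\end{proof}

We come to the main result. A symbol $a\in\SG^{(\omega)}_{r,\rho}$ is
\emph{elliptic} if $|a|\gtrsim\omega$ outside a compact set.

\begin{thm}\label{thm:main}
Let $m\in\{1,2,3\}$, and let $r,\rho\in[0,1]$ satisfy \eqref{eq:range}.
Let $\fy$ be an $m$-admissible regular phase, $\omega\in\cP_{r,\rho}$
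and $a\in\SG^{(\omega)}_{r,\rho}$. Let $(T,\kappa)$ be either
$(\op_\fy(a),\phi)$ or $(\op_\fy(a)^*,\phi^{-1})$, and let $\cB,\cC$ be
admissible spaces with $T\cB\subseteq\cC$. Then
\begin{equation}\label{eq:main}
\WF^m_{\cC}(Tf)\subseteq\kappa(\WF^m_{\cB}(f)),\qquad f\in\cS'(\rr d).
\end{equation}
Equality holds if $a$ is elliptic and one of the following is true:
\begin{itemize}
\item[(i)] every $u\in\cS'$ with $Tu\in\cC$ lies in $\cB$;
\item[(ii)] every FIO of the type opposite to $T$, with phase $\fy$ and
amplitude in $\SG^{(1/\omega)}_{r,\rho}$, maps $\cC$ into $\cB$.
\end{itemize}
\end{thm}

\begin{proof}
Let $T=\op_\fy(a)$, and let $p,p'$ be as in Lemma \ref{lem:adm}. By
Lemma \ref{lem:micro}, $f\in\cB+\cN_p$ implies $Tf\in\cC+\cN_{p'}$. This
is \eqref{eq:main}, by Lemma \ref{lem:reg}\,(3) and because $\phi$ is a
bijection of $\Omega_m$.

For the converse, let $a$ be elliptic. Take cutoffs $c$ at $p$ and $q$
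at $p'$ with small enough supports. Proposition \ref{prop:div} gives
type II operators $E_1,E_2$, with amplitudes in
$\SG^{(1/\omega)}_{r,\rho}$, such that
\begin{equation}\label{eq:inv}
E_1T\equiv\op(c),\qquad TE_2\equiv\op(q).
\end{equation}
Suppose that $Tf\in g+\cN_{p'}$ with $g\in\cC$, and put $u=E_2g$. Then
$Tu\in\op(q)g+\cS\subseteq\cC$, and either (i) or (ii) gives $u\in\cB$.
By Lemma \ref{lem:reg}\,(2), $Tu\in g+\cN_{p'}$, so
$T(f-u)\in\cN_{p'}$. Applying $E_1$ and Lemma \ref{lem:micro}, we find
$\op(c)(f-u)\in\cN_p$. By Lemma \ref{lem:reg}\,(2) again,
$f-u\in\cN_p$. Thus $f\in\cB+\cN_p$, which proves equality.

For $T=\op_\fy(a)^*$, exchange $p$ and $p'$, and replace \eqref{eq:inv}
by its adjoint relations $E_2^*T\equiv\op(q)^*$ and
$TE_1^*\equiv\op(c)^*$. Lemmas \ref{lem:reg} and \ref{lem:micro} cover
adjoints, so the argument is unchanged.
\end{proof}

\begin{rem}
The weakly-I and weakly-II ordering assumptions of \cite{CJT} say, in
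particular, that $T$ maps the one space into the other. So
\eqref{eq:main} contains Theorems 5.17 and 5.18 and Corollary 5.19
there. The case of equality is Theorem 5.14 and Corollaries 5.15 and
5.16 there, with the two corrections described in Section
\ref{sec:intro}. If $T$ has a parametrix which maps $\cC$ into $\cB$, as
the argument in \cite{CJT} requires, then (i) holds.
\end{rem}

\subsection{Necessity of the two additional hypotheses}

In both examples $\fy=x\cdot\xi$ and $\omega=1$. Then $\phi$ is the
identity, and all admissibility and invariance conditions on $\fy$ and
$\omega$ hold. By the Calder\'on--Vaillancourt theorem, operators with
symbols in $\SG^{0,0}_{0,0}$ are bounded on $L^2$ and $H^1$. Hence the
pairs of spaces below are weakly-I $\SG$-ordered in the sense of
\cite{CJT}.

\begin{example}
For an $\SG$-admissible space $\cB$, one has $u\in\cB$ if and only if
all three sets $\WF^m_{\cB}(u)$ are empty \cite[Theorem 2.6]{CJT2}.
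Hence equality in \eqref{eq:main} for all $m$ and $f$ forces (i). This
condition does not follow from the other hypotheses. Take $r=\rho=1$,
$a=1$, $\cB=H^1$, $\cC=L^2$ and $f\in L^2\setminus H^1$. The left side
of \eqref{eq:main} is empty for every $m$, while the right side is
non-empty for some $m$.
\end{example}

\begin{example}
Without \eqref{eq:range}, even the inclusion \eqref{eq:main} fails. Let
$d=1$ and $\cB=\cC=L^2$. The symbols below are elliptic, and (i) and
(ii) hold. Let $c$ be a cutoff at $\pi_m(1,1)$.

For $\rho=0$ and $m\in\{1,3\}$, take $a=\exp(e^{-i\xi})$ and
$f=\delta_0$, so that $Tf=\sum_{k\ge0}\delta_k/k!$. The distribution
$c_2(D)\delta_0$ is smooth and rapidly decreasing away from $0$, and is
not square integrable near $0$. Hence $\op(c)f\in\cS$ if
$0\notin\supp c_1$, whereas $\op(c)Tf\notin L^2$ for every $c$.

For $r=0$ and $m\in\{2,3\}$, take $a=\exp(e^{ix})$ and $f=1$. Then
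$\op(c)f=0$ if $c_2(0)=0$. On the other hand,
\[
\op(c)Tf=c_1(x)\sum_{k\ge0}\frac{c_2(k)}{k!}\,e^{ikx}
\]
agrees with a non-zero periodic function for large positive $x$, and so
is never in $L^2$.

In each case $(1,1)$ lies in $\WF^m_{L^2}(Tf)$ but not in
$\WF^m_{L^2}(f)$.
\end{example}

\begin{thebibliography}{99}

\bibitem{BBS} R. Berman, B. Berndtsson, J. Sj\"ostrand,
\emph{A direct approach to Bergman kernel asymptotics for positive line
bundles}, Ark. Mat. \textbf{46} (2008), 197--217.

\bibitem{Co} H. O. Cordes, \emph{The Technique of Pseudodifferential
Operators}, Cambridge University Press, 1995.

\bibitem{Cor} S. Coriasco, \emph{Fourier integral operators in SG
classes I. Composition theorems and action on SG Sobolev spaces},
Rend. Sem. Mat. Univ. Pol. Torino \textbf{57} (1999), 249--302.

\bibitem{CJT2} S. Coriasco, K. Johansson, J. Toft, \emph{Global
wave-front sets of Banach, Fr\'echet and modulation space types, and
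pseudo-differential operators}, J. Differential Equations \textbf{254}
(2013), 3228--3258.

\bibitem{CJT} S. Coriasco, K. Johansson, J. Toft, \emph{Calculus,
continuity and global wave-front properties for Fourier integral
operators on $\mathbf R^d$}, arXiv:1307.6249. All statements and numbers
quoted here refer to the arXiv text.

\bibitem{CoMa} S. Coriasco, L. Maniccia, \emph{Wave front set at
infinity and hyperbolic linear operators with multiple characteristics},
Ann. Global Anal. Geom. \textbf{24} (2003), 375--400.

\bibitem{CoSch} S. Coriasco, R. Schulz, \emph{The global wave front set
of tempered oscillatory integrals with inhomogeneous phase functions},
J. Fourier Anal. Appl. \textbf{19} (2013); arXiv:1207.6813.

\bibitem{CoTo} S. Coriasco, J. Toft, \emph{Calculus for Fourier integral
operators in generalized SG classes}, arXiv:1412.8050.

\bibitem{Go} W. B. Gordon, \emph{On the diffeomorphisms of Euclidean
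space}, Amer. Math. Monthly \textbf{79} (1972), 755--759.

\bibitem{Ho} L. H\"ormander, \emph{Fourier integral operators I},
Acta Math. \textbf{127} (1971), 79--183.

\bibitem{Me} R. Melrose, \emph{Geometric Scattering Theory}, Cambridge
University Press, 1995.

\bibitem{MV} J. Mott, T. Van Hoose, \emph{A global wavefront set
condition for defining Bony's paraproduct decomposition},
arXiv:2610.02152.

\end{thebibliography}

\end{document}
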